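\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\cost}{\mathrm{cost}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Symmetric polynomials, semidefinite programs,\\ and a Positivstellensatz of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider polynomials of fixed degree that are invariant under the permutations of $n$ variables, or of $n$ points in $\R^s$. We show that for these the sum of squares method can be exact and of polynomial size at the same time. The main theorem states that every infeasible system of a fixed number of symmetric equations and inequalities has a Krivine--Stengle certificate whose squares come from an explicit space. Symmetry reduction turns the search for it into a semidefinite program of size $n^{O(1)}$. No compactness, strict positivity or bound on the coefficients is assumed. For Hilbert's 17th problem we also obtain multipliers of degree $O(n)$, which is the optimal order. The proofs rest on a criterion for truncated moments to be the power sums of $n$ real points.

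\medskip\noindent
{\bf AMS Subject Classification:} 14P10, 13J30, 13A50, 44A60, 90C22

\noindent
{\bf Key words:} real algebraic geometry, symmetric group, sums of squares, moment problem
\end{abstract}

\section{Introduction and preliminaries}

Artin's solution of Hilbert's 17th problem \cite{Artin} gives, for each nonnegative real polynomial $f$, an identity
\[
q\,f=\sigma
\]
in which $q\ne0$ and $\sigma$ are sums of squares (SOS). The Positivstellensatz \cite{Krivine,Stengle} gives similar identities for all infeasible polynomial systems. Once we fix a space from which the squared polynomials are taken, finding such an identity is a semidefinite program (SDP). The difficulty is the size of that space. The general degree bound of Lombardi, Perrucci and Roy \cite{LPR}, for instance, is a tower of five exponentials.

Symmetry offers a remedy. Gatermann and Parrilo \cite{GP} showed that an invariant SDP splits into one block for each irreducible representation. They named Positivstellensatz relaxations as an application, and exhibited large savings for the symmetric group $S_n$. In any fixed degree, the blocks for $S_n$ even have sizes bounded independently of $n$ \cite{RTAL}.

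A program of fixed degree is only a relaxation, however. Nonnegative symmetric polynomials need not be SOS \cite{GKR}, and there are symmetric quartics whose multipliers $q$ all have degree $\Omega(n)$ \cite{BGP}. Debus and Schabert \cite{DS} recently showed that even a single symmetric function can require degrees growing linearly with $n$. In degree proportional to $n$, the block of the trivial representation alone has size $e^{\Omega(\sqrt n)}$. So no bound on the total degree, however good, makes the reduced program both exact and of polynomial size.

We show that a different choice of squares does. For symmetric data of fixed degree, the resulting programs have the following properties.
\begin{description}
\item[Exactness.] They certify every nonnegative polynomial and every infeasible system with a fixed number of constraints. Real zeros, singularities and unbounded sets are allowed.
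\item[Size.] After the reduction of \cite{GP}, the number of blocks, their sizes and the number of linear equations are polynomial in $n$.
\item[Degree.] In Hilbert's 17th problem the multiplier has degree $O(n)$, matching the lower bound of \cite{BGP} up to a constant factor.
\end{description}
The constants depend only on the fixed parameters. Our proof is by contradiction and gives no values for them. We also make no claim about the bit size of the solutions.

Several earlier results are close to ours. Procesi \cite{Procesi} described the nonnegative symmetric polynomials by means of Hermite's matrix, without degree bounds. The degree principle \cite{Timofte,Riener,GRW} reduces nonnegativity to polynomially many problems in boundedly many variables. It yields a decision procedure, and it is combined with SOS relaxations in \cite{RTAL}, but it does not produce an identity for $f$. For inequalities between power \emph{means} that hold for all $n$ there is a Positivstellensatz \cite{KPV}; in that setting the multiplicities of the coordinates behave like real numbers. For a given $n$ they are integers, and this is the obstacle we have to overcome. Approximating these integers by power sums is also the device used in \cite{DS}, there to prove negative results.

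The paper is organized as follows. Section~\ref{sec:cert} defines the certificates and states the main theorems. Section~\ref{sec:real} gives conditions under which a measure has the moments of $n$ points. Section~\ref{sec:box} contains a result on sign conditions, which lets us impose all the integrality conditions simultaneously. In Section~\ref{sec:char} we show that both kinds of conditions follow from sums of squares of the permitted shape, and in Section~\ref{sec:proofs} we deduce the main theorems. Section~\ref{sec:size} computes the size of the programs. Standard facts about real closed fields are taken from \cite{BCR}.

\section{Symmetric sum of squares certificates}\label{sec:cert}

Fix $s\ge1$. Our variables are $n$ points $\mathbf{x}=(x_1,\dots,x_n)$ of $\R^s$, and a polynomial is \emph{symmetric} if it is invariant under the permutations of these points. The case $s=1$ is the classical one. The \emph{power sum} of order $|\alpha|$ is
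\[
p_\alpha=\sum_{l=1}^n x_l^\alpha,\qquad \alpha\in\N^s .
\]
A symmetric polynomial of degree at most $d$ is a polynomial of degree at most $d$ in the power sums of order at most $d$ (see \cite{GRW}).

The idea is to allow a high degree in a few power sums, but only a bounded degree in each individual point.

\begin{definition}
Let $W_n(c,D)$ be the span of the products
\[
h\cdot x_1^{\gamma_1}\cdots x_n^{\gamma_n},\qquad |\gamma_1|,\dots,|\gamma_n|\le c,
\]
where $h$ is a monomial of degree at most $D$ in the power sums of orders $1,\dots,c$. Let $\Sigma_n(c,D)$ be the cone of sums of squares of elements of $W_n(c,D)$.
\end{definition}
These spaces are stable under $S_n$, and $W_n(c,D)\,W_n(c',D')\subseteq W_n(c+c',D+D')$.

\begin{theorem}[Positivstellensatz]\label{thm:psatz}
For all $s,d,t$ there is a constant $c$ with the following property. Let $n\ge1$, put $D=(n+1)^c$, and let $f,g_1,\dots,g_t$ be symmetric of degree at most $d$. Then the following are equivalent.
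\begin{enumerate}
\item[(i)] The system $f\ne0,\ g_1\ge0,\dots,g_t\ge0$ has no real solution.
\item[(ii)] There are an integer $0\le e\le D$ and symmetric $\sigma_I\in\Sigma_n(c,D)$ such that
\begin{equation}\label{eq:psatz}
f^{2e}+\sum_{I\subseteq\{1,\dots,t\}}\sigma_I\prod_{j\in I}g_j=0 .
\end{equation}
\end{enumerate}
\end{theorem}
Equations and strict inequalities can be put in this form in the usual way.

\begin{theorem}[Hilbert's 17th problem]\label{thm:h17}
For all $s,d$ there is a constant $c$ with the following property. For every $n$, a symmetric $f$ of degree at most $d$ is nonnegative if and only if there is a nonzero symmetric $q\in\Sigma_n(c,cn)$ with $qf\in\Sigma_n(c,cn)$. In particular $\deg q\le 2(c^2+c)\,n$.
\end{theorem}
We will see in Theorem~\ref{thm:size} that both conditions are SDPs of size polynomial in $n$.

\begin{example}\rm
Let $h$ be a univariate polynomial, and consider the energy $E=\sum_{l<l'}h(\langle x_l,x_{l'}\rangle)$ of $n$ points on the unit sphere of $\R^s$. The bound $E\ge\lambda$ holds exactly when the system
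\[
\lambda-E\ne0,\qquad \lambda-E\ge0,\qquad -\sum_l(|x_l|^2-1)^2\ge0
\]
is infeasible. For fixed $s$ and $\deg h$, every valid bound, including the sharp one, is therefore certified by an SDP of polynomial size.\hfill$\diamondsuit$
\end{example}

\section{Power sums of finite configurations}\label{sec:real}

In this section $\nu$ is a positive measure on $\R^s$ with finite support $A$, whose total mass $n$ is a positive integer. We write $\nu(\varphi)$ for the integral of $\varphi$. A \emph{counting measure} is a sum of $n$ unit point masses, not necessarily at distinct points. For $B\subseteq A$, we measure how well polynomials can detect $B$ by
\[
e_R(B)=\min_{\deg\varphi\le R}\ \nu\bigl((\varphi-1_B)^2+(\varphi-1_B)^4\bigr).
\]

\begin{definition}
The measure $\nu$ is \emph{$R$-admissible} if
\begin{enumerate}
\item[(H)] $\nu(\varphi^2\psi^2)\le\nu(\varphi^2)\,\nu(\psi^2)$ for all polynomials $\varphi,\psi$ of degree at most $R$;
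\item[(I)] $\dist(\nu(B),\Z)\le100\,e_R(B)$ for all $B\subseteq A$.
\end{enumerate}
\end{definition}
Both conditions become stronger as $R$ grows, and counting measures satisfy them for all $R$. Condition (I) is akin to the classical lower bound on the variance of an integer-valued random variable (see \cite{IKLS}). The following converse is uniform in $n$ and in the positions of the atoms.

\begin{theorem}\label{thm:real}
For all $s,d$ there is an $R$ such that every $R$-admissible measure has the same moments of degree at most $d$ as some counting measure.
\end{theorem}

\begin{example}\rm
Let $s=1$, and let $\nu$ have mass $3/2$ at $0$ and at $1$. Then (H) holds but (I) fails. No three points have the same moments up to degree four, since $\sum x_l^2(1-x_l)^2=0$ would force $p_1$ to be an integer.\hfill$\diamondsuit$
\end{example}

We will round $\nu$ to a counting measure, and then move the points to correct the error. We begin with the second step. The use of gradient flows with Brouwer's theorem is borrowed from the construction of designs \cite{BRV,Kane}.

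By the semialgebraic Sard theorem and uniform finiteness, there is a bound $\kappa=\kappa(s,d)$ on the number of critical values of a polynomial of degree at most $d$ on a sphere in $\R^{s+1}$. For a counting measure $X$ with points $x_1,\dots,x_n$, put
\[
\cost_X(G)=\min_{Z\subset\R,\ 1\le|Z|\le\kappa}\ \sum_{l=1}^n\dist(G(x_l),Z).
\]

\begin{lemma}\label{lem:flow}
If $\nu(G)-X(G)\le\cost_X(G)$ for all $G$ of degree at most $d$, then $\nu$ has the same moments of degree at most $d$ as some counting measure.
\end{lemma}
\begin{pf}
Lift the points of $X$ to a large sphere in $\R^{s+1}$, and view polynomials on $\R^s$ as functions on this sphere. Let $H$ be the space of polynomials of degree at most $d$ without constant term, with any inner product. For $G\in H$, move the lifted points for time $\tau$ along the gradient flow of $G$, and project back. Call the resulting counting measure $X_{G,\tau}$.

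As $\tau\to\infty$, the value of $G$ at each point increases to a critical value. Hence $X_{G,\tau}(G)$ increases to a limit that is at least $X(G)+\cost_X(G)\ge\nu(G)$. For $\epsilon>0$, define a continuous map $\Psi:H\to H$ by
\[
\langle\Psi(G),G'\rangle=X_{G,\tau}(G')-\nu(G')+\epsilon\langle G,G'\rangle .
\]
By monotonicity and compactness, for large $\tau$ we have $\langle\Psi(G),G\rangle>0$ on the whole unit sphere of $H$. So $\Psi$ has a zero in the unit ball. This gives a counting measure, supported in a fixed ball, whose moments are within $O(\epsilon)$ of those of $\nu$. Now let $\epsilon\to0$.
\end{pf}

The rounding step needs two facts about univariate polynomials.

\begin{lemma}\label{lem:uni}
\begin{enumerate}
\item[(a)] Let $Z\subset\R$ with $1\le|Z|\le\kappa$, and put $\delta(u)=\dist(u,Z)$. Let $r=\delta(t)>0$, and let $m\ge1$ be an integer. There is a polynomial $P$ of degree less than $m2^\kappa$, with all roots in $Z$, such that $P(t)=1$ and
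\[
|P(u)|\le\Bigl(2+\frac{\delta(u)}r\Bigr)^{m2^\kappa}\Bigl(\frac{\delta(u)}{r+|u-t|}\Bigr)^m\qquad(u\in\R).
\]
\item[(b)] If $T\in\R[u]$ and $T(t)=1$, there is a polynomial $\varphi$ of degree at most $2\deg T$ with $|\varphi-1_{(t,\infty)}|\le T^2$ on $\R$.
\end{enumerate}
\end{lemma}
\begin{pf}
(a) We may assume $t=0$ and $r=1$. Order $Z$ so that $1=|z_1|\le|z_2|\le\cdots$, and take $P=\prod_i(1-u/z_i)^{e_i}$ with $e_i=m2^{i-1}$. Let $z_j$ be nearest to $u$, and write $\delta=\delta(u)$. Then $1+|u|\le(2+\delta)|z_j|$. So $|1-u/z_i|$ is at most $(2+\delta)|z_j|$ for $i<j$, equals $\delta/|z_j|$ for $i=j$, and is at most $2+\delta$ for $i>j$. Since $e_j-\sum_{i<j}e_i=m$, we get
\[
|P(u)|\le\delta^m(2+\delta)^{\deg P-m}|z_j|^{-m}\le(2+\delta)^{\deg P}\bigl(\delta/(1+|u|)\bigr)^m .
\]

(b) Write $T=\prod_i(1+\gamma_i(u-t))$ with complex $\gamma_i$, and put $\ell=\prod_i(1+\mathrm{Re}\,\gamma_i\,(u-t))$. Then $\ell$ is real-rooted and $|\ell|\le|T|$ on $\R$. Suppose first that its roots are simple. Let $\varphi_-$ and $\varphi_+$ be the polynomials of degree at most $2\deg\ell$ that agree with $1_{(t,\infty)}$ to first order at these roots, and take the values $0$ and $1$, respectively, at $t$. These are the Markov--Stieltjes polynomials, and $\varphi_-\le1_{(t,\infty)}\le\varphi_+$ \cite[\S3.41]{Szego}. Their difference is $\ell^2$, so $\varphi=\varphi_-$ works. Multiple roots are handled by passing to a limit.
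\end{pf}

Put $m=2^{\kappa+1}+2$. We call a polynomial $G$ \emph{clustered} if there is a set $Z\subset\R$ with $1\le|Z|\le\kappa$ such that
\begin{equation}\label{eq:clus}
\nu\{\dist(G,Z)\ge r\}\le K(r^{-2}+r^{-m})\qquad\text{for all }r>0 .
\end{equation}
Here $K=K(\kappa)\ge1$ is a constant, chosen so that the next lemma holds.

\begin{lemma}\label{lem:clus}
Suppose that $\nu(\varphi^2)\le2X(\varphi^2)$ whenever $\deg\varphi\le d2^\kappa$. Then every $G$ of degree at most $d$ with $\cost_X(G)\le1$ is clustered.
\end{lemma}
\begin{pf}
Let $Z$ attain the cost. For $t$ with $\delta(t)\ge r$, take $P$ from Lemma~\ref{lem:uni}(a) with exponent $1$. Then $\nu(P(G)^2)\le2(2+1/r)^{2^{\kappa+1}}r^{-2}$. Also $|P|\ge2^{-2^\kappa}$ on $[t-r/2,t+r/2]$. At most $2\kappa$ such intervals cover $\{r\le\delta<2r\}$. Summing over $r,2r,4r,\dots$ gives (\ref{eq:clus}).
\end{pf}

A clustered polynomial is close to a step function whose steps polynomials can detect.

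\begin{lemma}\label{lem:step}
For each $0<\epsilon<1$ there is a $J$ such that, for all $d'$ and $\eta>0$, the following holds for some $R$. If $\nu$ satisfies (H) in degree $R$, and $G$ is clustered of degree at most $d'$, then on $A$ we can write
\[
G=a_0+\sum_j a_j1_{B_j}+h,\qquad \int_{|h|>\epsilon}(1+|h|)\,d\nu\le\epsilon ,
\]
with at most $J$ sets $B_j\subseteq A$ and $a_j>0$ for $j\ge1$. Moreover, there are polynomials $\varphi_j,\tau_j$ of degree at most $R$ with $|\varphi_j-1_{B_j}|\le\tau_j^2$ on $A$ and $(1+a_j)\,\nu(\tau_j^2)\le\eta$.
\end{lemma}
\begin{pf}
Let $\mu$ be the image of $\nu$ under $G$, and let $\delta=\dist(\cdot,Z)$. The constants $\rho$ and $C_i$ below depend only on $\kappa$ and $\epsilon$. By (\ref{eq:clus}) we can fix $\rho$ with $\int_{\delta>\rho}(2+2\delta)\,d\mu\le\epsilon$.

Let $v_0<v_1<\cdots$ be the multiples of $\epsilon$ at which $\delta\le\rho+\epsilon$. Their number is bounded by some $J$. Put $a_0=v_0$ and $a_j=v_j-v_{j-1}\ge\epsilon$. We will choose $t_j$ in the middle third of $[v_{j-1},v_j]$, and set $B_j=\{G>t_j\}$. For any such choice, $|u-a_0-\sum_ja_j1_{u>t_j}|$ is at most twice the distance from $u$ to $\{v_0,v_1,\dots\}$. So it is at most $\epsilon$ where $\delta\le\rho$, and at most $2\delta+\epsilon$ everywhere. This proves the claim on $h$.

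Fix $j$ and write $a=a_j$. The middle third contains an interval $I$ of length $a/(9\kappa+9)$ on which $\delta\ge a/(9\kappa+9)$. By (\ref{eq:clus}), $\mu(I)\le C_1/(1+a)$. Hence, for small $\gamma>0$, there is a point $t=t_j\in I$ with
\[
\mu\bigl((t-\gamma,t+\gamma)\bigr)\le C_2\gamma/(1+a).
\]
Choose $C_3$ so that $U=\{\delta\le C_3\}$ satisfies $\mu(\R\setminus U)\le1/4$. Take $P$ from Lemma~\ref{lem:uni}(a) with exponent $m$. On $U$ we have $|P(u)|\le C_4\delta(u)^m/(1+a+|u-t|)$, and $\int_U\delta^{2m}d\mu$ is bounded by (\ref{eq:clus}). Therefore
\[
|P|\le C_5\ \text{ and }\ |(u-t)P|\le C_5\ \text{ on }U,\qquad \int_UP^2\,d\mu\le\frac{C_5}{1+a}.
\]
Put $T=P^2\bigl(1-(u-t)^2P^2/C_5^2\bigr)^N$, so that $T(t)=1$ and $|T|\le C_5^2$ on $U$. At a point of $U$ outside $(t-\gamma,t+\gamma)$, either $|P|\le\gamma$ or $|(u-t)P|\ge\gamma^2$. In both cases $T^2\le\gamma^2P^2$, once $N$ is large in terms of $\gamma$ and $C_5$. It follows that $\int_UT^2d\mu\le C_6\gamma/(1+a)$.

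The rest of the line is controlled by (H) and the Cauchy--Schwarz inequality:
\[
\int_{\R\setminus U}T^2\,d\mu\le\tfrac12\,\mu(T^4)^{1/2}\le\tfrac12\,\mu(T^2).
\]
So $(1+a)\mu(T^2)\le2C_6\gamma$, which is at most $\eta$ for small $\gamma$. Take $\tau_j=T(G)$ and $\varphi_j=\varphi(G)$, with $\varphi$ from Lemma~\ref{lem:uni}(b).
\end{pf}

The last step of the next proof is the vertex argument of Beck and Fiala \cite{BF}.

\begin{lemma}\label{lem:round}
For all $D,d'$ and $0<\epsilon\le1/(4D)$ there is an $R$ with the following property. If $\nu$ is $R$-admissible and $G_1,\dots,G_D$ are clustered of degree at most $d'$, then some counting measure $X$ supported in $A$ satisfies $|X(G_i)-\nu(G_i)|\le(2D+3)\epsilon$ for all $i$.
\end{lemma}
\begin{pf}
Apply Lemma~\ref{lem:step} to each $G_i$, with $\eta\le1$ to be chosen, and call the remainders $h_i$. We obtain at most $N=DJ$ sets $B_j$, which cut $A$ into at most $2^N$ cells $\Gamma$. We take $R$ large enough for all the products below.

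For each cell, a product $\psi$ of factors $\varphi_j$ or $1-\varphi_j$ satisfies $|\psi-1_\Gamma|\le\prod_j(1+\tau_j^2)-1$. By (H), the integral of a product of the $\tau_j^2$ is at most the product of their integrals. Hence $e_R(\Gamma)\le C_N\eta$, and likewise $e_R(B_j)\le2\nu(\tau_j^2)$. Let $n_\Gamma$ be the integer nearest to $\nu(\Gamma)$. By (I), we can choose $\eta$ so that
\[
\sum_\Gamma|n_\Gamma-\nu(\Gamma)|\le1/4,\qquad 200J\eta\le\epsilon .
\]
Then $\sum n_\Gamma=n$. Any measure with cell masses $n_\Gamma$ gives $B_j$ the integer mass nearest to $\nu(B_j)$, which by (I) is within $200\nu(\tau_j^2)$ of it. So it integrates the step function part of each $G_i$ with error at most $200J\eta\le\epsilon$.

It remains to treat the $h_i$. Let $O$ be the set where some $|h_i|$ exceeds $\epsilon$. Then $\nu(O)\le1/4$ and $\int_O|h_i|\,d\nu\le5\epsilon/4$. Discard $O$, and rescale $\nu$ on each $\Gamma\setminus O$ to have mass $n_\Gamma$. This is possible because $\nu(\Gamma\setminus O)\ge1/2$ when $n_\Gamma\ge1$. The rescaling has total variation at most $1/2$. So the new weights $w$ integrate each $h_i$ with error at most $2\epsilon$.

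Consider the polytope of weights $w'$ with $\lfloor w\rfloor\le w'\le\lceil w\rceil$ that have the same cell masses and the same integrals of $h_1,\dots,h_D$ as $w$. Let a vertex have $F$ nonintegral weights. A cell that contains one of them contains at least two, so $F\le D+F/2$. Round these $F\le2D$ weights up or down, preserving the cell masses. This changes each integral by at most $2D\epsilon$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:real}]
Let $b$ be the dimension of the space of polynomials of degree at most $d2^\kappa$. Let $\psi_1,\psi_2,\dots$ be an orthonormal basis of its image in $L^2(\nu)$. By (H) we have $\nu(\psi_i^2\psi_j^2)\le1$, so the products $\psi_i\psi_j$ are clustered with $Z=\{0\}$.

Let $\mathcal S_N$ be the set of clustered polynomials of degree at most $d$ whose coefficients are bounded by $N$. Among the bases of its span that are contained in $\mathcal S_N$, choose one whose determinant is, in absolute value, at least half the supremum. By Cramer's rule, the elements of $\mathcal S_N$ have coordinates bounded by $2$ in this basis.

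Apply Lemma~\ref{lem:round} to this basis together with the $\psi_i\psi_j$, making all errors at most $1/(2b)$. The required $R$ depends only on $s$ and $d$. The resulting $X$ satisfies the hypothesis of Lemma~\ref{lem:clus}, and $|X(G)-\nu(G)|\le1$ on $\mathcal S_N$.

Only finitely many counting measures are supported in $A$, so a single $X$ works for all $N$. By Lemma~\ref{lem:clus}, $\cost_X(G)\le1$ then implies $|X(G)-\nu(G)|\le1$. By homogeneity, Lemma~\ref{lem:flow} applies.
\end{pf}

\section{Boxes and sign conditions}\label{sec:box}

Condition (I) says that a certain box, whose sides may have very different lengths, contains an integer point. We now show that finitely many polynomials suffice to compare such a box with a given semialgebraic set.

Let $\kk\subseteq\RR$ be real closed fields, and let $m=(m_1,\dots,m_r)$ be variables. Products and quotients of vectors are taken coordinatewise. For a center $M\in\RR^r$ and sides $\eta\in\RR_{>0}^r$, write
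\[
Q(M+\eta w)=\sum_\alpha c_\alpha w^\alpha,\qquad \|Q\|=\sum_{\alpha\ne0}|c_\alpha| .
\]
We call $Q$ \emph{stable} on $(M,\eta)$ if $\|Q\|<|Q(M)|$.

\begin{proposition}\label{prop:box}
For each finite $\cP\subset\kk[m]$ there are a finite $\cQ\subset\kk[m]$ and $C\in\N$ such that the following holds for all $\RR,M,\eta$. Suppose that every $Q\in\cQ$ that is stable on $(M,\eta)$ has the same sign at $y\in\RR^r$ as at $M$. Then there is a point $y^*$, with $|y_j^*-M_j|\le C\eta_j$ for all $j$, at which each $P\in\cP$ has the same sign as at $y$.
\end{proposition}

An element of $\RR$ is \emph{finite} if it is bounded by an integer. It then has a standard part in $\R$, and it is \emph{infinitesimal} if this part is zero. Call $Q$ \emph{steady} on $(M,\eta)$ if $N\|Q\|\le|Q(M)|$ for all $N\in\N$. Nonzero steady polynomials are stable.

We first treat unit boxes, allowing parameters $\lambda$. The choice of a good direction from a finite list follows Mostowski's method of regular projections \cite{Most}.

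\begin{lemma}\label{lem:unit}
For each finite $\cP\subset\kk[\lambda,m]$ there is a finite $\cQ\subset\kk[\lambda,m]$ with the following property. Let $(\lambda,M)$ and $(\lambda',y)$ be points over $\RR$. Suppose they give the same sign to each $Q\in\cQ$ for which $Q(\lambda,\cdot)$ is steady on $(M,\mathbf1)$. Then there is a $y^*$, with $y^*-M$ finite, such that $(\lambda,y^*)$ and $(\lambda',y)$ give the same signs to $\cP$.
\end{lemma}
\begin{pf}
We use induction on $r$. For $r=0$ take $\cQ=\cP$.

Let $r>0$. Write $P_i$ for the Taylor form of degree $i$ of $P(\lambda,\cdot)$ at $M$. There is a finite set $V$ of integer vectors $v=(v',1)$, depending only on $\cP$, such that some $v\in V$ satisfies:
\begin{equation}\label{eq:reg}
\text{for all }P\in\cP\text{ and all }i,\text{ each coefficient of }P_i\text{ is a finite multiple of }P_i(v).
\end{equation}
Indeed, divide each nonzero $P_i$ by its largest coefficient and take standard parts. The product of the resulting real forms is nonzero and has bounded degree, so it cannot vanish on a large grid.

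For $v\in V$, use the coordinates $m=(m'+tv',t)$, and let $\cP_v$ consist of the elements of $\cP$ and all their $t$-derivatives. By quantifier elimination, there is a finite $\cP_v'\subset\kk[\lambda,m']$ whose signs determine which sign vectors of $\cP_v$ occur on the line above $(\lambda,m')$. Let $\cQ$ be the union, over $v\in V$, of $\cP_v$ and the family given by induction for $\cP'_v$.

Fix $v$ satisfying (\ref{eq:reg}). A polynomial in $m'$ that is steady in $r-1$ variables is also steady in $r$ variables. So by induction there are a finite vector $w$ and $t^*\in\RR$ such that $\cP_v$ has the same signs at $(\lambda,M+w+t^*v)$ as at $(\lambda',y)$. If $t^*$ is finite we are done. Otherwise, say $t^*>0$.

For $Q\in\cP_v$ put $q(t)=Q(\lambda,M+w+tv)$. Choose an integer $t_0$ larger than all finite roots of the nonzero $q$. We claim that each $q$ has constant sign on $[t_0,t^*]$; then $y^*=M+w+t_0v$ proves the lemma.

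Take a counterexample $q$ of least degree. Its derivative has constant sign on $[t_0,t^*]$, so $q$ is strictly monotone there. It has an infinite root in this interval, and different signs at the endpoints. Hence $|q(t)|\le|q(t_0)|$ at all integers $t\ge t_0$. By interpolation, $q/q(t_0)$ has finite coefficients. Its standard part is a real polynomial bounded on these integers, so it is the constant $1$.

Now normalize the Taylor coefficients of $Q(\lambda,\cdot)$ at $M$ so that the largest has absolute value $1$. Let $i$ be the largest degree in which some coefficient is not infinitesimal. The coefficient of $t^i$ in $q$ differs infinitesimally from $Q_i(v)$. If $Q=\partial_v^jP$, then $Q_i=\partial_v^jP_{i+j}$ and $Q_i(v)=\frac{(i+j)!}{i!}P_{i+j}(v)$. By (\ref{eq:reg}), $Q_i(v)$ is not infinitesimal. As $q(t_0)$ is finite, the previous paragraph forces $i=0$.

So $Q(\lambda,\cdot)$ is steady, and $q(t_0)$ has the sign of $Q(\lambda,M)$. By hypothesis this is the sign of $Q(\lambda',y)$, hence of $q(t^*)$. This is a contradiction.
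\end{pf}

\begin{pf}[Proof of Proposition~\ref{prop:box}]
By the compactness theorem of first-order logic, it suffices to find $y^*$ with $(y^*-M)/\eta$ finite, assuming that \emph{all} steady polynomials in $\kk[m]$ have the same sign at $y$ as at $M$.

Apply Lemma~\ref{lem:unit} to the polynomials $P(\lambda m)$, where $P\in\cP$ and $\lambda$ has $r$ coordinates. For each nonzero $\tilde Q$ in the resulting family, write
\[
Q(\lambda,m):=\tilde Q(\lambda,m/\lambda)=\sum_\beta Q_\beta(m)\lambda^\beta,\qquad \beta\in\Z^r .
\]
Set $\lambda=\theta\eta$, for a generic positive rational vector $\theta$. Then no cancellation occurs: in each coefficient of $\sum_\beta Q_\beta(M+\eta w)\lambda^\beta$, every summand is a finite multiple of the sum.

It suffices to find $\lambda'>0$ such that $Q(\lambda',y)$ has the sign of $Q(\lambda,M)$ whenever $Q(\lambda,\cdot)$ is steady on $(M,\eta)$. For then the lemma applies to the points $(\lambda,M/\lambda)$ and $(\lambda',y/\lambda')$.

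For each such $Q$, choose $\beta_0$ maximizing $|Q_\beta(M)\lambda^\beta|$. As there is no cancellation, each polynomial
\[
w\mapsto\lambda^{\beta-\beta_0}\,Q_\beta(M+\eta w)/Q_{\beta_0}(M)
\]
has a real constant $\rho_\beta$ as its standard part, and $\sum_\beta\rho_\beta\ne0$. If $\rho_\beta\ne0$, then $Q_\beta$ is steady, so it has the same sign at $y$ as at $M$. It is therefore enough that the numbers $\lambda'^{\,\beta-\beta_0}|Q_\beta(y)/Q_{\beta_0}(y)|$ lie within suitable rational bounds around $|\rho_\beta|$. No lower bound is needed when $\rho_\beta=0$.

These finitely many requirements have the form
\begin{equation}\label{eq:mono}
|F(y)|\,\lambda'^{\,\gamma}<|G(y)|,\qquad F,G\in\kk[m],\quad\gamma\in\Z^r .
\end{equation}
Here $G$ is nonzero and steady, and the standard part of $w\mapsto\lambda^\gamma F(M+\eta w)/G(M)$ is a constant in $(-1,1)$. A product of such inequalities is again of this kind. Those with $F(y)=0$ hold automatically.

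Apply Fourier--Motzkin elimination in the divisible ordered group $\RR_{>0}$ to the others. It shows that the system has a solution $\lambda'$ provided all products with $\gamma=0$ hold. When $\gamma=0$, the polynomial $G^2-F^2$ is steady and positive at $M$. So it is positive at $y$, and (\ref{eq:mono}) holds.
\end{pf}

\section{Characters of the ring of small polynomials}\label{sec:char}

We follow Artin's strategy: if no certificate exists, there is an ordering, and from the ordering we extract a real point. To keep track of sizes we work in an ultraproduct, as is customary for uniform bounds \cite{vdDS}.

Fix one of the two \emph{scales} $\omega_c(n)=cn$ or $\omega_c(n)=(n+1)^c$. Fix also a sequence $n=(n_i)$ of positive integers, and a nonprincipal ultrafilter on the indices $i$. Sequences that agree for almost all $i$ are identified. Let $\kk$ be the ultrapower of $\R$, which is a real closed field.

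A sequence of polynomials $a_i$ is \emph{small} if, for some fixed $c$, we have $a_i\in W_{n_i}(c,\omega_c(n_i))$ for almost all $i$. The small sequences form a domain $\cA$ containing $\kk$. Let $\Sigma\subset\cA$ consist of the sequences lying in $\Sigma_{n_i}(c,\omega_c(n_i))$ for some fixed $c$. It is closed under sums and products.

Let $\kk[p]\subset\cA$ be the subalgebra generated by the power sums. An \emph{exponent} is a sequence $N$ of natural numbers with $N_i\le\omega_c(n_i)$ for some fixed $c$. If $b\in\kk[p]$ and $N$ is an exponent, then $b^N\in\cA$.

\begin{definition}
A \emph{character} is a ring homomorphism $\chi:\cA\to\RR$ to a real closed field such that $\chi(\Sigma)\ge0$ and
\begin{equation}\label{eq:pow}
\chi(b)\ne0\ \Longrightarrow\ \chi(b^N)\ne0\qquad\text{for all }b\in\kk[p]\text{ and all exponents }N .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:char}
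Let $\chi$ be a character, and let $f_1,\dots,f_t$ be sequences of symmetric polynomials of degree at most $d$. For almost all $i$ there is a real point at which the $i$-th term of each $f_j$ has the sign of $\chi(f_j)$.
\end{theorem}

We identify $\kk$ with its image in $\RR$. Let $\KK\subseteq\RR$ be the real closure of the fraction field of $\chi(\kk[p])$. Define a linear functional $L$ on $\KK[z]$, where $z=(z_1,\dots,z_s)$, by $L(z^\alpha)=\chi(p_\alpha)$. Our aim is to show that $L$ behaves like an admissible measure.

First we allow coefficients from $\KK$ in our sums of squares. Let $\vartheta$ be a finite list of new variables. We extend the word \emph{small}, and the cone $\Sigma$, to sequences of polynomials of degree at most $\omega_c(n_i)$ in $\vartheta$ with coefficients in $W_{n_i}(c,\omega_c(n_i))$.

\begin{lemma}\label{lem:par}
For any list $\theta$ of elements of $\KK$, the character $\chi$ extends to a ring homomorphism on these small sequences that sends $\vartheta$ to $\theta$ and is nonnegative on $\Sigma$.
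\end{lemma}
\begin{pf}
By the primitive element theorem, we can write $\theta_j=\chi(b_j)(\xi)/\chi(b_0)$. Here $b_0\in\kk[p]$ and $b_j\in\kk[p][\zeta]$, and $\xi\in\KK$ is a root of $\chi(\mu)$ for some monic $\mu\in\kk[p][\zeta]$.

Let $a$ be small, of degree at most $N$ in $\vartheta$, where $N$ is an exponent. Substitute $\vartheta_j=b_j/b_0$, multiply by $b_0^N$, and reduce modulo $\mu$. The division takes $O(N)$ steps, and each raises the degree in the power sums by a bounded amount. So the remainder $\sum_{j<\deg\mu}a_j\zeta^j$ has coefficients in $\cA$. Using (\ref{eq:pow}), put
\[
\chi(a)=\sum_j\chi(a_j)\,\xi^j\big/\chi(b_0^N).
\]
This does not depend on $N$, and it defines a ring homomorphism.

Consider an element $\sum_ha_h^2$ of $\Sigma$, and let $\sum_ja_{hj}\zeta^j$ be the remainders of the $a_h$. Its image is $\sum_{j,j'}\chi(\Gamma_{jj'})\xi^{j+j'}/\chi(b_0^N)^2$, where $\Gamma_{jj'}=\sum_ha_{hj}a_{hj'}\in\cA$. For every vector $w$ over $\cA$ we have $w^T\Gamma w\in\Sigma$. So $\chi(\Gamma)$ is positive semidefinite over the fraction field of $\chi(\cA)$. By diagonalization it is also positive semidefinite over $\RR$.
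\end{pf}

From now on, coefficients from $\KK$ are treated as variables $\vartheta$ and then evaluated by this lemma. In particular $\chi(\sum_l\varphi(x_l))=L(\varphi)$.

\begin{lemma}\label{lem:pos}
For all $\varphi,\psi\in\KK[z]$ we have $L(\varphi^2\psi^2)\le L(\varphi^2)L(\psi^2)$. If $\varphi\ge0$ on $\KK^s$, then $L(\varphi)\ge0$.
\end{lemma}
\begin{pf}
In the first claim, the difference of the two sides is the image of $\sum_{l\ne l'}\varphi(x_l)^2\psi(x_{l'})^2\in\Sigma$.

For the second, by adding an arbitrary positive constant we may assume $\varphi>0$. The Positivstellensatz over $\KK$ gives sums of squares $\sigma,\sigma'\in\KK[z]$ with $(1+\sigma)\varphi=\sigma'$. Consider
\[
\prod_l(1+\sigma(x_l))\cdot\sum_l\varphi(x_l)\ -\ \sum_l\sigma'(x_l)\prod_{l'\ne l}(1+\sigma(x_{l'})).
\]
This is a combination, with small coefficients, of finitely many polynomials in $\vartheta$ that vanish at $\theta$. So its image is zero. The first product lies in $1+\Sigma$, and the last sum lies in $\Sigma$. Hence $L(\varphi)\ge0$.
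\end{pf}

We turn to integrality. Let $S(u)=3u^2-2u^3$ and $w(u)=4u(1-u)$. The idea is to round the numbers $\varphi(x_l)$ independently at random to $0$ or $1$. The probabilities will be products over the points, and so will have bounded degree in each of them.

\begin{lemma}\label{lem:int}
Let $\varphi_1,\dots,\varphi_r\in\KK[z]$, and put $M_j=L(S(\varphi_j))$ and $E_j=L(w(\varphi_j)^2)$. Assume that all $E_j\le1/2$. Let $\mathcal B\subseteq\RR^r$ be a semialgebraic set defined over $\kk$ that contains the box $\{m:|m_j-M_j|\le2E_j\text{ for all }j\}$. Then $\mathcal B$ contains a point of $\kk^r$ represented by a sequence of integer vectors.
\end{lemma}
\begin{pf}
Let $\Lambda\subset\kk^r$ be the ultraproduct of the finite sets $\{0,\dots,n_i\}^r$, and suppose that $\mathcal B\cap\Lambda=\emptyset$. Let $\cP_0\subset\kk[m]$ be a finite family whose signs define $\mathcal B$. Choose a positive $\delta\in\kk$ below all nonzero values $|P(y)|$ with $P\in\cP_0$ and $y\in\Lambda$.

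Let $\mathcal G$ be the set of points outside $\mathcal B$ at which each $P\in\cP_0$ either vanishes or satisfies $|P|\ge\delta$. This set is closed, contains $\Lambda$, and is defined by the signs of $\cP=\{P,P\pm\delta:P\in\cP_0\}$. Its distance from the box, in the maximum norm, exceeds some $\epsilon\in\RR$ with $0<\epsilon\le1/2$. Take $\cQ$ and $C\ge1$ from Proposition~\ref{prop:box}, and put $\eta_j=(E_j+\epsilon)/C\le1$.

\emph{The random vector.} For an even integer $N\ge2$, let $\pi(u)=u^N/(u^N+(1-u)^N)$. For $u\le1/2$ we have $0\le\pi\le\min(1,w^N)$ and $0\le S\le w^2$. Using the symmetry $u\mapsto1-u$, we get on all of $\R$
\begin{equation}\label{eq:pi}
|\pi-S|\le w^2,\qquad 0\le\pi(1-\pi)\le w^N .
\end{equation}
Put $u_{jl}=\varphi_j(x_l)$ and $\Delta=\prod_{j,l}(u_{jl}^N+(1-u_{jl})^N)$. Then $\Delta$ is the sum of a positive element of $\kk$ and an element of $\Sigma$. So $\chi(\Delta)>0$, and $\chi$ extends to quotients by powers of $\Delta$. Nonnegative univariate polynomials are SOS. Hence any univariate inequality that is polynomial in $u$ and $\pi(u)$, evaluated at $u_{jl}$ and summed over $l$, is respected by $\chi$.

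Let $Y_j$ be a sum of $n$ Bernoulli variables with parameters $\pi(u_{jl})$, all of these being independent. The probability $\Pr[y]$ that $Y=y$ is a rational function. For any nonnegative real weights $F(y)$, the sum $\sum_yF(y)\Pr[y]$ lies in $\Sigma/\Delta$. Let $\hat M_j=\sum_l\pi(u_{jl})$ be the mean of $Y_j$, let $M_j'=\chi(\hat M_j)$, and let $V_j$ be the image of its variance. By (\ref{eq:pi}) and Lemma~\ref{lem:pos},
\[
|M_j'-M_j|\le E_j,\qquad 0\le V_j\le L(w(\varphi_j)^N)\le E_j^{N/2}.
\]

\emph{Concentration.} Each Bernoulli cumulant of order at least two is a polynomial in $\pi$, bounded on $[0,1]$ by a constant times $\pi(1-\pi)$. Cumulants add, and central moments of positive order are polynomials in these cumulants without constant term. So the images $\mu_\alpha$ of the central moments of $Y$ satisfy $|\mu_\alpha|\le C_\alpha\prod_{j:\alpha_j>0}V_j$, with $C_\alpha$ independent of $N$.

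Let $D$ bound the degrees in $\cQ$. For $N\ge4D$ we have $V_j/\eta_j^{2D}\le C^{2D}2^{2D-N/2}$. We can therefore fix $N$ so that
\[
|\mu_\alpha|/\eta^\alpha\le\gamma:=1/(|\cQ|+1)\qquad\text{for }0<|\alpha|\le2D .
\]
Let $Q\in\cQ$ be stable on $(M',\eta)$, say with $Q(M')>0$. Let $F_Q$ be the indicator function of $\{y:Q(y)\le0\}$. The expression
\[
\sum_y\Pr[y]\Bigl((Q(y)-Q(\hat M))^2-F_Q(y)\,Q(\hat M)^2\Bigr)
\]
equals
\[
\sum_{Q(y)>0}\Pr[y]\,(Q(y)-Q(\hat M))^2+\sum_{Q(y)\le0}\Pr[y]\,Q(y)^2+2Q(\hat M)\sum_{Q(y)\le0}\Pr[y]\,|Q(y)| ,
\]
so its image is nonnegative. Expanding $Q$ at $\hat M$, we obtain
\[
Q(M')^2\cdot\chi\Bigl(\sum_yF_Q(y)\Pr[y]\Bigr)\le\gamma\|Q\|^2\le\gamma\,Q(M')^2 .
\]
The case $Q(M')<0$ is treated by changing the sign of $Q$.

\emph{Conclusion.} If $\sum_QF_Q\ge1$ held on all of $\Lambda$, summing over the stable $Q$ would give $1\le\gamma|\cQ|$, which is false. So some $y\in\Lambda$ gives every stable $Q\in\cQ$ the same sign as $M'$ does. Since $y\in\mathcal G$, Proposition~\ref{prop:box} yields $y^*\in\mathcal G$ with $|y_j^*-M_j'|\le E_j+\epsilon$. Then $y^*$ is within $\epsilon$ of the box, a contradiction.
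\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:char}]
Take $R\ge d$ from Theorem~\ref{thm:real}. We use the following result of Curto and Fialkow \cite{CF}. If a functional is nonnegative on the nonnegative polynomials of degree at most $4R+2$, then it is given by a measure in degree at most $4R$. By Richter's theorem \cite[Theorem~1.24]{Schm}, this measure can be taken with at most $\binom{s+4R}{s}$ atoms. The combined statement is first order, so it holds over $\KK$.

By Lemma~\ref{lem:pos}, $L$ is thus given in degree at most $4R$ by a measure $\nu$ over $\KK$. It has finitely many atoms and mass $n$, and it satisfies (H). Label the atoms, and let $\mathcal J$ be the family of sets $B$ of labels with $e_R(B)\le1/64$.

For $B\in\mathcal J$, let $\varphi_B$ attain $e_R(B)$, and put $\delta=|\varphi_B-1_B|$ on the atoms. Then $w(\varphi_B)^2\le32(\delta^2+\delta^4)$ and $|S(\varphi_B)-1_B|\le4(\delta^2+\delta^4)$. In the notation of Lemma~\ref{lem:int}, this gives
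\[
E_B\le32\,e_R(B)\le1/2,\qquad |M_B-\nu(B)|\le4\,e_R(B).
\]
Write each $f_j$ as a polynomial over $\kk$ in the power sums of order at most $d$. Let $\mathcal B$ be the set of vectors $(m_B)_{B\in\mathcal J}$ for which there is a measure $\nu'$ of mass $n$, with the same number of labelled atoms, such that:
\begin{itemize}
\item $\nu'$ satisfies (H), and each $f_j$ has the sign of $\chi(f_j)$ at the moments of $\nu'$;
\item $|m_B-\nu'(B)|\le100\,e_R'(B)$ for $B\in\mathcal J$, and $e_R'(B)>1/64$ for $B\notin\mathcal J$.
\end{itemize}
Here $e'_R$ is computed for $\nu'$. The set $\mathcal B$ is semialgebraic and defined over $\kk$. Taking $\nu'=\nu$ shows that it contains the box of Lemma~\ref{lem:int}.

So $\mathcal B$ contains a point represented by integer vectors. By model completeness and \L o\'s's theorem, for almost all $i$ there is a real measure $\nu'$ of mass $n_i$ with the listed properties, in which the $m_B$ are integers. It is $R$-admissible, because (I) is automatic when $e_R'(B)>1/64$. Theorem~\ref{thm:real} gives the required real point.
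\end{pf}

\section{Existence of the certificates}\label{sec:proofs}

In both theorems it is clear that the identity implies the stated inequality or infeasibility. The symmetry of the sums of squares costs nothing, since we can average an identity over $S_n$.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:h17}]
Suppose that for each $i$ there is a nonnegative symmetric $f_i$ of degree at most $d$, in $n_i$ points, that has no certificate with $c=i$. Use the scale $\omega_c(n)=cn$, and let $f=(f_i)\in\cA$.

The quotients $\sigma/a^2$, with $\sigma\in\Sigma$ and $0\ne a\in\cA$, form a proper preordering of the fraction field of $\cA$. It does not contain $f$, since $a^2f=\sigma$ would give certificates with a fixed $c$ for almost all $i$. So some ordering of this field contains $\Sigma$ and makes $f$ negative.

The inclusion of $\cA$ in the real closure is injective, so it satisfies (\ref{eq:pow}) and is a character. By Theorem~\ref{thm:char}, almost all $f_i$ take a negative value. This is a contradiction.
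\end{pf}

For the Positivstellensatz the homomorphism may have a kernel, and (\ref{eq:pow}) has to be arranged. This is the reason for the larger scale.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:psatz}]
Suppose that for each $i$ there is an infeasible system with no certificate for $c=i$. Use the scale $\omega_c(n)=(n+1)^c$, and form the sequences $f,g_1,\dots,g_t\in\kk[p]$. Then (\ref{eq:psatz}) has no solution with $\sigma_I\in\Sigma$ and $e$ an exponent. The abstract Positivstellensatz \cite[Proposition~4.4.1]{BCR} gives a homomorphism $\chi_0:\cA\to\RR_0$ to a real closed field with
\[
\chi_0(\Sigma)\ge0,\qquad\chi_0(g_j)\ge0,\qquad\chi_0(f^{e})\ne0\ \text{ for all exponents }e .
\]
Let $\cA_0\subset\cA$ be the subring of sequences that are polynomials of degree at most $\omega_c(n_i)$ in the power sums of order at most $c$, for some fixed $c$. It is closed under $a\mapsto a^N$ for exponents $N$.

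We claim that every element of $\chi_0(\cA)$ is bounded by one of $\chi_0(\cA_0)$. Let $a$ be small, with constant $c$. Put $y_l=\sum_{|\gamma|\le c}x_l^{2\gamma}$ and $H=1+\sum_ly_l\in\kk[p]$. Apply the Cauchy--Schwarz inequality to an expansion of $a$ in the spanning products. This gives $b\in\cA_0\cap\Sigma$ with $b\prod_ly_l-a^2\in\Sigma$. Each $H^2-y_l$ is a sum of squares of bounded degree, so
\[
H^{2n}-\prod_ly_l=\sum_l y_1\cdots y_{l-1}\,(H^2-y_l)\,H^{2(n-l)}\in\Sigma .
\]
Hence $\chi_0(a)^2\le\chi_0(bH^{2n})$, which proves the claim.

Let $\mathcal O\subseteq\RR_0$ be the convex hull of the ring of quotients $\chi_0(a)/\chi_0(f^{2e})$, where $a\in\cA_0$ and $e$ is an exponent. It is a convex valuation ring containing $\chi_0(\cA)$, and its residue field $\RR$ is real closed. Let $\chi:\cA\to\RR$ be the induced homomorphism. Then $\chi(\Sigma)\ge0$, $\chi(g_j)\ge0$ and $\chi(f)\ne0$.

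To verify (\ref{eq:pow}), let $b\in\kk[p]$ with $\chi(b)\ne0$. Then $1/\chi_0(b)\in\mathcal O$. So there are $a\in\cA_0$ and $F=f^{2e}$ with $\chi_0((ab)^2-F^2)\ge0$. For an exponent $N$,
\[
(ab)^{2N}-F^{2N}=\bigl((ab)^2-F^2\bigr)\sum_{j<N}(ab)^{2j}F^{2(N-1-j)},
\]
and the last sum lies in $\Sigma$. Hence $|\chi_0(a^N)\chi_0(b^N)|\ge\chi_0(f^{2eN})$, so $\chi_0(b^N)$ is a unit of $\mathcal O$.

Thus $\chi$ is a character. By Theorem~\ref{thm:char}, almost all of our systems are feasible, a contradiction.
\end{pf}

\section{Computational consequences}\label{sec:size}

\subsection{Size of the reduced programs}

\begin{theorem}\label{thm:size}
Fix $s,d,t$. Infeasibility of a system as in Theorem~\ref{thm:psatz}, and nonnegativity of a symmetric polynomial of degree at most $d$, are each equivalent to the feasibility of a symmetry-reduced SOS program of size $n^{O(1)}$. Only the representations of $S_n$ whose Young diagrams have a bounded number of rows occur.
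\end{theorem}
\begin{pf}
Multiplying (\ref{eq:psatz}) by an even power of $f$, we may fix $e=(n+1)^c$, at the price of enlarging the constant in $W_n$. In Theorem~\ref{thm:h17}, we impose $q\ne0$ by requiring its Gaussian integral to be $1$. In both cases we obtain linear equations for a bounded number of symmetric elements of some $\Sigma_n(c,D)$, with $c$ constant and $D=n^{O(1)}$.

Let $V$ be the space of polynomials of degree at most $c$ in $s$ variables, and put $v=\dim V$. Let $U$ be the space of polynomials of degree at most $D$ in $v-1$ variables, with trivial action. Then $W_n(c,D)$ is an equivariant image of $U\otimes V^{\otimes n}$, on which $S_n$ acts by permuting a basis. By \cite{GP}, we may take the Gram matrices to be invariant. They then split into one block for each irreducible representation, of size equal to its multiplicity.

By Schur--Weyl duality \cite{FH}, the representations occurring in $V^{\otimes n}$ have at most $v$ rows, so there are at most $(n+1)^v$ of them. By Weyl's dimension formula, each has multiplicity at most $(n+1)^{v(v-1)/2}$. So each block has size at most $(D+1)^{v-1}(n+1)^{v(v-1)/2}$.

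Finally, the required identity lives in the invariant part of some $W_n(c',D')$, with $c'$ constant and $D'=n^{O(1)}$. The same count shows that this part has polynomial dimension, which bounds the number of equations.
\end{pf}

\subsection{Optimality of the degree}

The linear order in Theorem~\ref{thm:h17} cannot be improved. We recall the argument of Blekherman, Gouveia and Pfeiffer \cite{BGP}, to make clear that the polynomial involved is symmetric.

\begin{example}\rm
Let $s=1$, $n\ge4$, $k=\lfloor n/2\rfloor$, and $f_0=(p_1-k)(p_1-k-1)$. By \cite[Theorem~1.2 and Lemma~2.1]{BGP}, no quadratic function close to $f_0$ on $\{0,1\}^n$ has a nonzero SOS multiplier there of degree at most $2k-2$ whose product with it is a sum of squares of polynomials of degree at most $k$. For small $\epsilon>0$ and large $\lambda$, the symmetric quartic
\[
f=f_0+\epsilon+\lambda\sum_lx_l^2(1-x_l)^2
\]
is nonnegative on $\R^n$. Suppose that it has a multiplier $q$ of degree at most $2k-4$, and choose a small vector $v$ with $q(v)\ne0$. On $\{0,1\}^n$, the function $f(\mathbf{x}+v)$ is a quadratic close to $f_0$, and $q(\mathbf{x}+v)$ is a multiplier of the excluded kind. Hence $\deg q\ge2k-2$.

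A program that allows all squares of degree up to $2k-2$ has a trivial block at least as large as the number of partitions of $k-1$, which is $e^{\Omega(\sqrt n)}$. Theorems~\ref{thm:h17} and~\ref{thm:size} certify the same polynomial, and every other nonnegative symmetric quartic, with a program of polynomial size.\hfill$\diamondsuit$
\end{example}

\end{document}
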